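# Toeplitz minors for Fisher–Hartwig symbols and complex Szegő weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-García and Tierz expressed the limit of a Toeplitz minor, divided by the Toeplitz determinant, as a sum of products of skew Schur functions. They left open whether the formula holds for arbitrary Fisher–Hartwig symbols. We settle this for every such symbol that has a nondegenerate representation. The formula holds if and only if the minimal nondegenerate representation is unique, and we then find the 1/N term. Otherwise the formula is false, and we find the oscillating formula that replaces it. We also prove the formula for complex measures with arbitrary Szegő-class modulus whose argument is at uniform distance less than π/2 from a continuous function. The constant π/2 is sharp.

## 1. Introduction

For an integrable function or complex measure $f$ on the unit circle $\mathbb T$, and partitions $\lambda,\mu$ of length at most $N$, put
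$$T_N(f)=\big(\hat f(j-k)\big)_{j,k=0}^{N-1},\qquad D_N(f)=\det T_N(f),\qquad D_N^{\lambda,\mu}(f)=\det\big(\hat f(j-\lambda_j-k+\mu_k)\big)_{j,k=1}^N .$$
A *pair* $F=(F_+,F_-)$ consists of two series $F_\pm=1+\sum_{n\ge1}h_n^\pm z^{\pm n}$. Let $s_{\mu/\nu}[F_\pm]$ be the skew Schur function under the specialization $h_n\mapsto h_n^\pm$, and set
$$B_{\lambda\mu}(F)=\sum_\nu s_{\lambda/\nu}[F_-]\,s_{\mu/\nu}[F_+].$$
The main theorem of García-García and Tierz [GT, Theorem 1 and Corollary 1] gives
$$\lim_{N\to\infty}D_N^{\lambda,\mu}(f)/D_N(f)=B_{\lambda\mu}(F)\tag{1}$$
for $f=\exp\sum c_kz^k$ with $\sum(|c_k|+|k||c_k|^2)<\infty$, where $F_\pm=\exp\sum_{k\ge1}c_{\pm k}z^{\pm k}$. They report numerical evidence for (1) with Fisher–Hartwig symbols, and state that they were unable to prove it in general.

### Previously known results

Bump and Diaconis [BD] obtained the limit (1) in another form, under the same hypothesis. Tracy and Widom [TW] obtained it for bounded $F_\pm$, assuming that the matrices $T_N(f)$ are uniformly invertible.

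The most general result I know is due to Lyons [L]. He treats all positive measures. He also treats complex symbols $\psi\bar\varphi$, with $\psi,\varphi\in H^2$ outer, conditionally on a stability hypothesis. Beyond the cases already mentioned, he verifies this hypothesis when $\varphi/\psi$ is a polynomial without zeros in the closed disc, and he asks when it holds in general.

Later work of Kozlowski [K] and Petrov [P] treats more general minors, but for nonvanishing symbols that are at least Hölder continuous. For a single pure Fisher–Hartwig singularity, $T_N^{-1}$ and some minors are known exactly; see [GT, §4.2].

For Fisher–Hartwig *determinants*, the main results are due to Ehrhardt [E] and to Deift, Its and Krasovsky [DIK]. The latter prove the Basor–Tracy conjecture when every representation minimizing $\sum(\operatorname{Re}\beta_j)^2$ is nondegenerate.

### Fisher–Hartwig symbols

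Let
$$f(z)=e^{V(z)}\prod_{j=1}^m(1-z/z_j)^{\gamma_j}(1-z_j/z)^{\delta_j},\qquad \beta_j=\frac{\gamma_j-\delta_j}2 .\tag{2}$$
Here $V\in C^\infty(\mathbb T)$ is complex valued, the $z_j\in\mathbb T$ are distinct, and $\gamma_j,\delta_j\in\mathbb C$ satisfy the integrability condition $\operatorname{Re}(\gamma_j+\delta_j)>-1$. Split $V=V_-+V_0+V_+$ by the sign of the frequency. For $n\in\mathbb Z^m$ define the pair $F^n$ by
$$F^n_+=e^{V_+}\prod_j(1-z/z_j)^{\gamma_j+n_j},\qquad F^n_-=e^{V_-}\prod_j(1-z_j/z)^{\delta_j-n_j}.$$
Write $F=F^0$, and write $F^S$ when $n$ is the indicator vector of a set $S$.

We have $F^n_+F^n_-=e^{-V_0}f\prod_j(-z/z_j)^{n_j}$. So every $n$ with $\sum n_j=0$ gives a factorization of $f$ up to a constant. These are the *representations* of $f$.

Call $n$ *nondegenerate* if no $\gamma_j+n_j$ and no $\delta_j-n_j$ is a negative integer. Let $\mathcal M$ be the set of minimizers of $\sum_j(\operatorname{Re}\beta_j+n_j)^2$ **among the nondegenerate** $n$ with $\sum n_j=0$.

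Call an expression (2) *regular* if $V_0=0$, the vector $n=0$ is nondegenerate, and there are real numbers $b_-\le b_+<b_-+1$ such that
$$\operatorname{Re}\beta_j\ge b_-\ \text{ whenever }\delta_j\ne0,\qquad \operatorname{Re}\beta_j\le b_+\ \text{ whenever }\gamma_j\ne0 .$$
For a regular expression put
$$\eta=1-b_++b_-\in(0,1],\qquad J=\{j:\delta_j\ne0,\ \operatorname{Re}\beta_j=b_-\},$$
$$A_j=\frac{\Gamma(1+\gamma_j)}{\Gamma(\delta_j)}\,e^{V_+(z_j)-V_-(z_j)}\prod_{k\ne j}\frac{(1-z_j/z_k)^{\gamma_k}}{(1-z_k/z_j)^{\delta_k}} .$$
Note that $A_j=0$ exactly when $\delta_j=0$.

**Lemma 1.** If $\mathcal M\neq\emptyset$, then $f=c(-z)^\ell g$ with $c\ne0$ and $g=F_+F_-$ regular, in such a way that the representations in $\mathcal M$ are exactly the pairs $F^S$ with $S\subset J$, $|S|=\ell$. Here $\ell=0$ if $|\mathcal M|=1$, and $0<\ell<|J|$ otherwise.

**Theorem A.** Suppose $\mathcal M\ne\emptyset$. Write $f=c(-z)^\ell g$ as in Lemma 1, and let all parameters refer to $g$. Fix partitions $\lambda,\mu$.

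**(a)** If $|\mathcal M|=1$, then $D_N(f)\neq0$ for large $N$, and
$$\frac{D_N^{\lambda,\mu}(f)}{D_N(f)}=B_{\lambda\mu}(F)+\frac{B^{(1)}_{\lambda\mu}}N+O(N^{-2\eta}),$$
where
$$B^{(1)}_{\lambda\mu}=\sum_{j}\gamma_j\delta_j\Big(\sum_\kappa(-1)^{\operatorname{ht}(\lambda/\kappa)}z_j^{|\lambda/\kappa|}B_{\kappa\mu}(F)+\sum_\kappa(-1)^{\operatorname{ht}(\mu/\kappa)}z_j^{-|\mu/\kappa|}B_{\lambda\kappa}(F)\Big).$$
The inner sums run over nonempty border strips $\lambda/\kappa$ and $\mu/\kappa$, and $\operatorname{ht}$ is the number of rows minus one.

**(b)** If $|\mathcal M|>1$, then for some $\vartheta>0$,
$$D_N^{\lambda,\mu}(f)=c^ND_N(g)\,N^{-\ell(1+2b_-)}\Big(\sum_{S\subset J,\ |S|=\ell}W_S(N)\,B_{\lambda\mu}(F^S)+O(N^{-\vartheta})\Big),$$
where
$$W_S(N)=\prod_{j\in S}A_jz_j^NN^{-2i\operatorname{Im}\beta_j}\prod_{j<k,\ j,k\in S}|z_j-z_k|^2 .$$

**(c)** Let $|\mathcal M|>1$. Suppose that along an infinite set $\mathcal N$ of integers $D_N(f)\ne0$ and the ratios $D_N^{\lambda,\mu}(f)/D_N(f)$ converge for all $\lambda,\mu$. Then the array of limits is not $B(F')$ for any pair $F'$, and $\mathcal N$ omits infinitely many positive integers.

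Thus, when $\mathcal M\neq\emptyset$, formula (1) holds if and only if $|\mathcal M|=1$. The remainder in (a) is $o(1/N)$ when $\eta>1/2$. It is $O(N^{-2})$ when all $\operatorname{Re}\beta_j$ are equal, for example for positive symbols or a single singularity.

In the range covered by [DIK], the leading terms agree with what one gets by formally differentiating their formula with respect to $V$. Our proof does not use determinant asymptotics, and it includes symbols outside that range. An example is $(1-z)^{1/2}(1+z)^{7/2}(1+1/z)^{-3/2}$, whose unrestricted minimizer is degenerate.

**The excluded case.** The nondegenerate values of each $n_j$ form a nonempty interval of integers. It follows that $\mathcal M=\emptyset$ only if all $\delta_j$, or all $\gamma_j$, are integers with negative sum. For such exponents and $V=0$, every $T_N(f)$ is strictly triangular, so the ratio in (1) is undefined. We make no claim for these exponents.

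**Example.** Let $f=-i$ on the upper half circle and $f=i$ on the lower half. This is the Basor–Tracy symbol. We have $f=-zg$ with $g=(1-z^2)^{-1/2}(1-z^{-2})^{1/2}$, and $A_1=A_2=1/2$. For odd $N$, $D_N(f)=0$ because $T_N(f)$ is antisymmetric. For even $N$, the ratio tends to $\frac12\big(B_{\lambda\mu}(F^{\{1\}})+B_{\lambda\mu}(F^{\{2\}})\big)$.

### Symbols without smoothness

**Theorem B.** Let $\sigma=w\frac{d\theta}{2\pi}+\sigma_s$ be a finite positive measure with singular part $\sigma_s$. Let $f=e^{i(u+v)}\sigma$, where $u,v$ are real Borel functions and $\sup|v|<\pi/2$. Assume one of the following:

1. $\log w\in L^1$ and $u$ is continuous.
2. $\sigma_s=0$, $w$ is a Muckenhoupt $A_2$ weight, and $u\in VMO$.

Let $c_k$ be the Fourier coefficients of $\log w+i(u+v)$, and put $F_\pm=\exp\sum_{k\ge1}c_{\pm k}z^{\pm k}$. Then $D_N(f)\ne0$ for large $N$, $D_{N+1}(f)/D_N(f)\to e^{c_0}$, and (1) holds for all $\lambda,\mu$.

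Case 1 contains [GT, Corollary 1]. It also contains (1) in Lyons's positive Szegő-class case and in his polynomial case. Case 2 contains every complex symbol with $\sum|k||c_k|^2<\infty$. The example above shows that $\sup|v|=\pi/2$ cannot be allowed.

### Methods

For Theorem A we use the Fokas–Its–Kitaev Riemann–Hilbert matrix, as in [DIK], and non-analytic extensions in the spirit of McLaughlin and Miller [MM]. Reducing to pure singularities is the strategy of Böttcher–Silbermann [BS] and Ehrhardt [E], and discarding degenerate representations also follows [E]. We glue exact solutions with an almost analytic partition of unity, so only crude bounds near $\mathbb T$ are needed.

Theorem B adapts the finite section method for locally sectorial symbols [BS] to the weighted spaces used in [L].

## 2. Proof of Lemma 1

Shifting the parameters and removing a constant, assume $0\in\mathcal M$ and $V_0=0$. Put $r_j=\operatorname{Re}\beta_j$ and
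$$r_-=\min\{r_j:\delta_j\ne0\},\qquad r_+=\max\{r_k:\gamma_k\ne0\},$$
with $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. If $j\ne k$, $\delta_j\ne0$ and $\gamma_k\ne0$, then $e_j-e_k$ is nondegenerate, and minimality gives $r_k-r_j\le1$. Hence $r_+-r_-\le1$.

For nondegenerate $n$, $n_j>0$ implies $\delta_j\ne0$, and $n_j<0$ implies $\gamma_j\ne0$. If $\sum n_j=0$, then for every real $q$,
$$\sum(r_j+n_j)^2-\sum r_j^2=\sum n_j(n_j+2r_j-2q).$$

Suppose $r_+-r_-<1$. Then the expression is regular. Choose $q$ with $r_+-\frac12<q<r_-+\frac12$. Every term with $n_j\ne0$ is positive, so $\mathcal M=\{0\}$.

Suppose $r_+-r_-=1$. Take $q=r_-+\frac12$, and put
$$J_-=\{j:\delta_j\ne0,\ r_j=r_-\},\qquad J_+=\{j:\gamma_j\ne0,\ r_j=r_+\}.$$
These sets are nonempty and disjoint. Every term is nonnegative. It vanishes exactly when $n_j=0$, or $n_j=1$ and $j\in J_-$, or $n_j=-1$ and $j\in J_+$. All vectors of this kind are nondegenerate. Let $g$ be obtained by replacing $(\gamma_j,\delta_j)$ with $(\gamma_j-1,\delta_j+1)$ for $j\in J_+$. Then $g$ is regular with $b_-=r_-$ and $J=J_-\cup J_+$, and the lemma holds with $\ell=|J_+|$. ∎

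## 3. One pure singularity

Let $g=F_+F_-$ be of the form (2), with $D_N(g)\ne0$. Let $\Phi_N$ be the monic polynomial of degree $N$, and $\Psi_N$ the polynomial of degree less than $N$, determined by
$$\widehat{g\Phi_N}(k)=0,\qquad\widehat{g\Psi_N}(k)=\mathbf 1_{k=0}\qquad(0\le k<N).$$
The Cauchy transform $\mathcal Cu(z)=\frac1{2\pi i}\oint_{\mathbb T}\frac{u(\zeta)d\zeta}{\zeta-z}$ equals $\sum_{k\ge0}\hat u(k)z^k$ inside $\mathbb T$ and $-\sum_{k<0}\hat u(k)z^k$ outside. Define
$$Y=\begin{pmatrix}\Phi_N&\mathcal C(z^{-N}g\Phi_N)\\-\Psi_N&-\mathcal C(z^{-N}g\Psi_N)\end{pmatrix},\qquad X=Y\Lambda^{-1},$$
where
$$\Lambda=\begin{pmatrix}0&F_+\\-1/F_+&0\end{pmatrix}\quad(|z|<1),\qquad\Lambda=\begin{pmatrix}z^N/F_-&0\\0&z^{-N}F_-\end{pmatrix}\quad(|z|>1).$$
Then $X$ is holomorphic off $\mathbb T$ and $X(\infty)=I$. Its first row is
$$(Y_{12}/F_+,\ -F_+\Phi_N)\ \text{ inside},\qquad(z^{-N}F_-\Phi_N,\ z^NY_{12}/F_-)\ \text{ outside}.\tag{3}$$

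Put $\rho(z)=\min(1,\operatorname{dist}(z,\mathbb T))$. We write $O_*(\epsilon_N)$ for a function bounded off $\mathbb T$ by $C\epsilon_N\rho^{-K}$, with $C,K$ independent of $N$ and $z$. The functions $F_\pm$ and $1/F_\pm$ are $O_*(1)$ on their domains. A power series in $z$ or $1/z$ whose $k$-th coefficient is $O(\epsilon_N(1+k)^K)$ is $O_*(\epsilon_N)$.

**Lemma 2.** Let $g=\varphi_{\gamma,\delta}:=(1-z)^\gamma(1-1/z)^\delta$, where $\operatorname{Re}(\gamma+\delta)>-1$ and neither $\gamma$ nor $\delta$ is a negative integer. Put $\beta=(\gamma-\delta)/2$. Then $D_N(g)\ne0$ for all $N$, and
$$X_{11}=1+\frac{\gamma\delta}{N(1-z)}+O_*(N^{-2}),\qquad X_{12}=-\frac{\Gamma(1+\gamma)}{\Gamma(\delta)}\frac{N^{-1-2\beta}}{1-z}+O_*(N^{-2-2\operatorname{Re}\beta}),$$
$$X_{22}=1-\frac{\gamma\delta}{N(1-z)}+O_*(N^{-2}),\qquad X_{21}=\frac{\Gamma(1+\delta)}{\Gamma(\gamma)}\frac{N^{-1+2\beta}}{1-z}+O_*(N^{-2+2\operatorname{Re}\beta}).$$
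If $\delta=0$, then $X_{12}=O_*(N^{-L})$ for every $L$. If $\gamma=0$, the same holds for $X_{21}$.

*Proof.* Put $\pi_k(p)=[t^k](1-t)^{-p}$, which is zero for $k<0$. We first verify the classical formula
$$\Phi_N(z)=\frac{[t^N](1-t)^{-\delta}(1-tz)^{-\gamma-1}}{\pi_N(\gamma+1)}=\sum_k\frac{\pi_k(\gamma+1)\pi_{N-k}(\delta)}{\pi_N(\gamma+1)}z^k.\tag{4}$$
For the moment, take (4) as the definition of $\Phi_N$. For $z\in\mathbb T\setminus\{1\}$,
$$\frac{z^N}{N!}\varphi_{\gamma+N,\delta}^{(N)}(z)=g(z)(1-z)^N\,[s^N]\Big(1-\frac{zs}{1-z}\Big)^{\gamma+\delta+N}(1+s)^{-\delta}.$$
Write the coefficient as a residue and substitute $s=(z-1)t/(1-tz)$. This gives
$$z^N\varphi_{\gamma+N,\delta}^{(N)}=(-1)^NN!\,\pi_N(\gamma+1)\,g\,\Phi_N.$$
The derivatives of $\varphi_{\gamma+N,\delta}$ of order less than $N$ vanish at $1$, and the $N$-th is integrable. So the $r$-th Fourier coefficient of the left side is $r(r-1)\cdots(r-N+1)\,\hat\varphi_{\gamma+N,\delta}(r)$. This vanishes for $0\le r<N$.

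Now use the standard formula [BS]
$$\hat\varphi_{\gamma,\delta}(r)=\frac{(-1)^r\,\Gamma(1+\gamma+\delta)}{\Gamma(1+\gamma-r)\Gamma(1+\delta+r)}.$$
With $\kappa_N=\Gamma(N+1+\gamma+\delta)/\Gamma(N+1+\gamma)$, we obtain for $k\ge0$
$$\begin{aligned}\widehat{g\Phi_N}(N+k)&=\pi_k(-\gamma)\,\kappa_N\frac{\Gamma(N+k+1)}{\Gamma(N+k+1+\delta)},\\ \widehat{g\Phi_N}(-1-k)&=-\frac{\Gamma(1+\gamma)}{\Gamma(\delta)}\,\pi_k(1-\delta)\,\kappa_N\frac{\Gamma(N+k+1)}{\Gamma(N+k+2+\gamma)}.\end{aligned}\tag{5}$$
In particular $D_N(g)=\prod_{n<N}\widehat{g\Phi_n}(n)\ne0$, and (4) is the required polynomial.

Put $a=\Gamma(1+\gamma)N^{-1-2\beta}/\Gamma(\delta)$. From (4) and (5) we get, for some $K$ and uniformly in $k\ge0$,
$$\begin{aligned}[z^{N-k}]\Phi_N&=\pi_k(\delta)(1-\gamma k/N)+O(N^{-2}(1+k)^K),\\ \widehat{g\Phi_N}(N+k)&=\pi_k(-\gamma)(1+\delta(\gamma-k)/N)+O(N^{-2}(1+k)^K),\\ [z^k]\Phi_N&=a\,\pi_k(\gamma+1)+O(N^{-2-2\operatorname{Re}\beta}(1+k)^K),\\ \widehat{g\Phi_N}(-1-k)&=-a\,\pi_k(1-\delta)+O(N^{-2-2\operatorname{Re}\beta}(1+k)^K).\end{aligned}$$
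For $k\le N/2$ these follow from $\Gamma(n+1+p)/\Gamma(n+1)=n^p\big(1+\frac{p(p+1)}{2n}+O(n^{-2})\big)$. For $k>N/2$, all terms and all fixed powers of $N$ are bounded by a fixed power of $k$, so it suffices to enlarge $K$.

Sum these expansions using $\sum_k k\,\pi_k(p)t^k=pt(1-t)^{-p-1}$, and insert them in (3). This gives the formulas for $X_{11}$ and $X_{12}$ on both sides of $\mathbb T$.

If $\delta=0$, then $X_{12}=-z^NF_+$ inside and $X_{12}=0$ outside. Inside, $|z|^N\le C_L(N\rho)^{-L}$, which gives the stronger bound.

For the second row, let tildes refer to the symbol $g(1/z)=\varphi_{\delta,\gamma}$ and the size $N-1$. The defining relations give $\Psi_N(z)=z^{N-1}\tilde\Phi_{N-1}(1/z)/\tilde X_{11}(0)$. Hence
$$X_{22}(z)=\frac{\tilde X_{11}(1/z)}{\tilde X_{11}(0)},\qquad X_{21}(z)=\frac{\tilde X_{12}(1/z)}{z\,\tilde X_{11}(0)}.$$
The remaining claims follow. Near $z=0$, apply the maximum principle to the error term. ∎

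For the rotated symbol $\varphi_{\gamma,\delta}(z/z_j)$, the matrix is $X(z/z_j)$ with its $12$ entry multiplied by $z_j^N$ and its $21$ entry by $z_j^{-N}$.

## 4. Gluing the singularities

Fix $d\ge1$ and put
$$H(z)=\prod_{a=1}^d(1+x_az)(1+y_a/z),\qquad|x_a|,|y_a|\le\tfrac12.$$
If $g$ is regular, so is $gH$, since only $V$ changes.

**Proposition 3.** Let $g$ be regular. Then $D_N(g)\ne0$ for large $N$, and
$$z^{-N}F_-(z)\Phi_N(z)=1+\frac1N\sum_j\frac{\gamma_j\delta_j}{1-z/z_j}+O(N^{-2\eta})\qquad(|z|\ge2),\tag{6}$$
$$F_+(z)\Phi_N(z)=\sum_j\frac{A_jz_j^NN^{-1-2\beta_j}}{1-z/z_j}+O(N^{-1-2b_--\eta})\qquad(|z|\le\tfrac12).\tag{7}$$
These statements are uniform in $z$, and uniform in $x,y$ when $g$ is replaced by $gH$.

*Proof.* Put $\epsilon=N^{-\eta}$ and $Z=\operatorname{diag}(N^{b_++b_-},1)$. We measure matrices by $\|ZMZ^{-1}\|$ and row vectors by $\|\mathbf rZ^{-1}\|$.

Let $g_j=\varphi_{\gamma_j,\delta_j}(z/z_j)$, with factors $F_{\pm,j}$ and matrices $Y_j,X_j$. By Lemma 2 and regularity,
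$$X_j=I+\frac{M_j^0}{1-z/z_j}+E_j,\qquad M_j^0=O(\epsilon),\quad\operatorname{tr}M_j^0=0,\quad E_j=O_*(\epsilon^2).\tag{8}$$
Here $M_j^0$ is the constant matrix read off from Lemma 2, and $E_j$ is holomorphic off $\mathbb T$. When $\delta_j=0$ or $\gamma_j=0$, (8) uses the last assertion of that lemma.

**Step 1: cutoffs.** Call a bounded function in $C^\infty(\mathbb C)$ *almost analytic* if its $\bar\partial$ derivative has compact support and vanishes to infinite order on $\mathbb T$.

Every neighbourhood of $z_j$ supports an almost analytic bump equal to $1$ near $z_j$. Indeed, write $z=e^{i\theta-s}$, take one-variable cutoffs $u$ and $\psi$, and form Borel's series $\sum_nu^{(n)}(\theta)\frac{(is)^n}{n!}\psi(t_ns)$ with $t_n$ large and rapidly increasing.

Let $\chi_2,\dots,\chi_m$ be such bumps with small supports, and put $\chi_1=1-\sum_{j\ge2}\chi_j$. Each $\chi_j$ equals $1$ near $z_j$ and $0$ near the other $z_k$.

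There are almost analytic functions $U_{\pm,j}$ such that $G_{\pm,j}=\exp U_{\pm,j}$ satisfy
$$G_{+,j}=F_+/F_{+,j}\ \text{ on }\operatorname{supp}\chi_j\cap\{|z|\le1\},\qquad G_{-,j}=F_-/F_{-,j}\ \text{ on }\operatorname{supp}\chi_j\cap\{|z|\ge1\}.$$
To construct them, cut off $\log(F_\pm/F_{\pm,j})$ near the points $z_k$, $k\ne j$, using almost analytic bumps supported away from $\operatorname{supp}\chi_j$. The result is smooth up to $\mathbb T$. Extend it smoothly across $\mathbb T$, with compact support in the case of $U_{+,j}$. The $\bar\partial$ derivative of the extension vanishes to infinite order on $\mathbb T$, because it does so from one side.

None of these functions depends on $N$. For $gH$, add $\psi_0(z)\sum_a\log(1+x_az)$ to $U_{+,j}$ and $\psi_0(1/z)\sum_a\log(1+y_a/z)$ to $U_{-,j}$. Here $\psi_0$ is a fixed cutoff, equal to $1$ for $|z|\le5/4$ and supported in $|z|<3/2$. All bounds below are then uniform in $x,y$.

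**Step 2: an approximate solution.** Put $\Delta_j=\operatorname{diag}(G_{-,j},G_{+,j})$ and
$$P=\sum_j\chi_j\,\Delta_j^{-1}Y_j\operatorname{diag}(1,G_{+,j}G_{-,j}).$$
Direct multiplication on each side of $\mathbb T$ gives
$$Q:=P\Lambda^{-1}=\sum_j\chi_j\Delta_j^{-1}X_j\Delta_j=I+Q_1+Q_2,$$
where $Q_1$ and $Q_2$ come from the second and third terms of (8). Thus $\operatorname{tr}Q_1=0$ and $Q_i=O_*(\epsilon^i)$.

Let $\bar\partial'$ denote the pointwise $\bar\partial$ derivative off $\mathbb T$. In $Q_i$ it acts only on almost analytic factors. Therefore $\bar\partial'Q_i$ is supported in a fixed disc, and
$$\bar\partial'Q_i=O(\epsilon^i\rho^L)\quad\text{for every }L\qquad(i=1,2).\tag{9}$$

**Step 3: cancelling the jump.** For $u\in L^1(\mathbb T)$ we have $\mathcal Cu\in L^1_{\rm loc}(\mathbb C)$ and $\bar\partial\,\mathcal Cu=u\tau$ as distributions, where $\tau$ is the measure $\frac i2d\zeta$ on $\mathbb T$.

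Call a row $(p,q)$ *compatible* if $p\in C^\infty(\mathbb C)$, both $q$ and $\bar\partial'q$ are locally integrable, and
$$\bar\partial q=p\,z^{-N}g\,\tau+\bar\partial'q.$$
For each polynomial $p$, the row $(p,\mathcal C(z^{-N}gp))$ is compatible. So are the rows of $P$, since $G_{+,j}G_{-,j}g_j=g$ on $\mathbb T\cap\operatorname{supp}\chi_j$. By the Leibniz rule, the determinant of two compatible rows satisfies $\bar\partial=\bar\partial'$, because the two terms containing $\tau$ cancel.

Put $\mathcal K\omega(z)=\frac1\pi\int\frac{\omega(\zeta)}{z-\zeta}\,dA(\zeta)$. For $\omega$ supported in a fixed disc, $\|\mathcal K\omega\|_\infty\le C\|\omega\|_\infty$. If $u\in L^1_{\rm loc}$ has a limit at infinity and $\bar\partial u$ is bounded with compact support, then
$$u=u(\infty)+\mathcal K\bar\partial u,\tag{10}$$
by Weyl's lemma and Liouville's theorem.

Apply (10) to $\det Q=\det P$. By (9), its $\bar\partial$ derivative is $O(\epsilon)$. So $\det Q=1+O(\epsilon)$ **uniformly** off $\mathbb T$. Since $\operatorname{adj}Q_1=-Q_1$, (9) now gives, again uniformly,
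$$\Omega:=(\det Q)^{-1}Q\,\bar\partial'\operatorname{adj}Q=-\bar\partial'Q_1+O(\epsilon^2)=O(\epsilon).$$

**Step 4: comparison with the true solution.** Let $p$ be a polynomial and $\mathbf y=(p,\mathcal C(z^{-N}gp))$. Suppose $\mathbf x=\mathbf y\Lambda^{-1}$ has a finite limit at infinity. Put
$$\mathbf r=\mathbf y\operatorname{adj}P=\mathbf x\operatorname{adj}Q.$$
The entries of $\mathbf r$ are determinants of compatible rows. Hence $\bar\partial\mathbf r=\mathbf x\,\bar\partial'\operatorname{adj}Q=\mathbf r\Omega$. For fixed $N$ this is bounded, by (9), because $\mathbf x$ grows at most like a power of $1/\rho$. By (10), $\mathbf r$ is bounded and
$$\mathbf r=\mathbf x(\infty)+\mathcal K(\mathbf r\Omega).\tag{11}$$

If the coefficient vector of $p$ lies in $\ker T_N(g)$, then $\mathbf x(\infty)=0$. For large $N$, (11) forces $\mathbf r=0$, and so $p=0$. Thus $D_N(g)\ne0$.

Now apply (11) to the rows of $Y$. The matrix $R=X\operatorname{adj}Q$ satisfies $R=I+\mathcal K(R\Omega)$, so $R=I-\mathcal K\bar\partial'Q_1+O(\epsilon^2)$. Also $\det Q=1+O_*(\epsilon^2)$, because $Q_1$ is traceless. Therefore
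$$X=RQ/\det Q=I+Q_1-\mathcal K\bar\partial'Q_1+O_*(\epsilon^2).$$

Put $M_j=\Delta_j(z_j)^{-1}M_j^0\Delta_j(z_j)$. The function $Q_1-\sum_jM_j/(1-z/z_j)$ is bounded, is smooth away from the $z_j$, and vanishes at infinity. So its distributional $\bar\partial$ derivative is $\bar\partial'Q_1$, and by (10) it equals $\mathcal K\bar\partial'Q_1$. We conclude that
$$X=I+\sum_j\frac{M_j}{1-z/z_j}+O_*(\epsilon^2).$$
The first row of $M_j$ is $(\gamma_j\delta_j/N,\ -A_jz_j^NN^{-1-2\beta_j})$. In our norm, an error $\epsilon^2$ in the $12$ entry has absolute size $N^{-b_+-b_-}\epsilon^2=N^{-1-2b_--\eta}$. Now (3) gives (6) and (7). ∎

## 5. Proof of Theorem A

Andréief's identity gives
$$D_N^{\lambda,\mu}(f)=\int_{U(N)}s_\lambda(U)\,\overline{s_\mu(U)}\,\det f(U)\,dU.$$
By the dual Cauchy identity [M, I.4],
$$D_N(fH)=\sum_{\lambda,\mu\subset(d^N)}D_N^{\lambda,\mu}(f)\,s_{\lambda'}(x)s_{\mu'}(y).\tag{12}$$
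Its skew version is $\sum_\mu s_{\mu/\nu}[F_+]s_{\mu'}(y)=s_{\nu'}(y)\prod_aF_+(-y_a)^{-1}$, and similarly for $F_-$. Summing over $\nu$ by the Cauchy identity gives
$$\mathcal G_F:=\sum_{\lambda,\mu}B_{\lambda\mu}(F)s_{\lambda'}(x)s_{\mu'}(y)=\prod_{a,b}\frac1{1-x_ay_b}\prod_a\frac1{F_-(-1/x_a)F_+(-y_a)}.\tag{13}$$
Take $d\ge\max(\lambda_1,\mu_1)$. Each Schur coefficient is a finite linear combination of Taylor coefficients. By Cauchy's estimates, it suffices to find the asymptotics of $D_N(fH)$ uniformly for $|x_a|,|y_a|\le1/2$. We may assume $c=1$.

**(a)** Heine's formula says $\Phi_N(\zeta)=D_N((\zeta-z)g)/D_N(g)$. With $\zeta=-1/x$, (6) becomes
$$\frac{D_N((1+xz)g)}{D_N(g)}=\frac1{F_-(-1/x)}\Big(1+\frac1N\sum_j\gamma_j\delta_j\frac{xz_j}{1+xz_j}+O(N^{-2\eta})\Big).$$
The reflection $z\mapsto1/z$ preserves determinants, regularity and $\eta$. Hence also
$$\frac{D_N((1+y/z)g)}{D_N(g)}=\frac1{F_+(-y)}\Big(1+\frac1N\sum_j\gamma_j\delta_j\frac{y\bar z_j}{1+y\bar z_j}+O(N^{-2\eta})\Big).$$
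By the uniformity in Proposition 3, we may insert the $2d$ factors of $H$ one at a time. Insert the factors $1+x_az$ first. They leave $F_-$ unchanged and multiply $F_+$ by $\prod_a(1+x_az)$. Then insert the factors $1+y_a/z$. The result is
$$\frac{D_N(gH)}{D_N(g)}=\mathcal G_F\Big(1+\frac1N\sum_j\gamma_j\delta_j\sum_{k\ge1}(-1)^{k-1}\big(z_j^kp_k(x)+z_j^{-k}p_k(y)\big)+O(N^{-2\eta})\Big),\tag{14}$$
where the $p_k$ are the power sums. By the Murnaghan–Nakayama rule [M, I.3, Ex. 11],
$$(-1)^{k-1}p_k\,s_{\kappa'}=\sum_\lambda(-1)^{\operatorname{ht}(\lambda/\kappa)}s_{\lambda'},$$
summed over border strips $\lambda/\kappa$ of size $k$. Extracting Schur coefficients from (14) proves (a).

**(b)** We use Christoffel's formula
$$D_N((-z)^\ell g)=D_N(g)\det\big([z^i]\Phi_{N+k}\big)_{i,k=0}^{\ell-1}.\tag{15}$$
To verify it, consider on polynomials $p$ of degree less than $N+\ell$ the functionals $\widehat{gp}(r)$ for $0\le r<N$, followed by $[z^i]p$ for $0\le i<\ell$. Their determinant in the monomial basis is the left side. In the basis $1,\dots,z^{N-1},\Phi_N,\dots,\Phi_{N+\ell-1}$ it is the right side. The change of basis is unitriangular.

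Since $F_+(0)=1$, we may replace $\Phi_{N+k}$ by $F_+\Phi_{N+k}$ in (15). By (7),
$$[z^i](F_+\Phi_{N+k})=N^{-1-2b_-}\Big(\sum_{j\in J}W_{\{j\}}(N)\,z_j^{k-i}+O(N^{-\vartheta})\Big).$$
Here $\vartheta$ is the minimum of $\eta$ and the positive numbers $2(\operatorname{Re}\beta_j-b_-)$ with $j\notin J$, $\delta_j\ne0$. The Cauchy–Binet and Vandermonde formulas give
$$D_N((-z)^\ell g)=D_N(g)N^{-\ell(1+2b_-)}\Big(\sum_SW_S(N)+O(N^{-\vartheta})\Big).$$

Apply this uniformly to $gH$. Then $W_S$ is multiplied by
$$\prod_{j\in S}\prod_a\frac{1+x_az_j}{1+y_a/z_j}=\frac{\mathcal G_{F^S}}{\mathcal G_F}.$$
Together with (14), this yields
$$D_N(fH)=D_N(g)N^{-\ell(1+2b_-)}\Big(\sum_SW_S(N)\,\mathcal G_{F^S}+O(N^{-\vartheta})\Big).$$
Extracting Schur coefficients proves (b).

**(c)** We first show that the arrays $B(F)$ attached to distinct pairs are linearly independent. Given finitely many distinct pairs, the two-variable series $\phi_F(x,y)=1/(F_-(-1/x)F_+(-y))$ are distinct. Choose a finite linear combination $\mathcal L$ of coefficient functionals that takes distinct values on them. By (13), a relation $\sum c_FB(F)=0$ gives $\sum c_F\prod_{a\le d}\phi_F(x_a,y_a)=0$. Hence $\sum c_F\mathcal L(\phi_F)^d=0$ for all $d\ge0$, and all $c_F$ vanish by Vandermonde's determinant.

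Let $L$ be the array of limits along $\mathcal N$. Each $|W_S(N)|$ is a nonzero constant. By (b), every limit point $(w_S)$ of $(W_S(N))$ along $\mathcal N$ satisfies
$$\sum_Sw_SB(F^S)=\Big(\sum_Sw_S\Big)L.$$
The left side has at least two nonzero coefficients. By independence, $L$ is not of the form $B(F')$.

Independence also shows that $L$ determines $(w_S)$ up to a scalar. So $W_S(N)/W_{S'}(N)$ converges along $\mathcal N$ to a nonzero limit. If $S$ and $S'$ differ by exchanging $j$ and $k$, this quotient is a constant times $(z_j/z_k)^NN^{it}$ with $t$ real. The ratio of its consecutive terms tends to $z_j/z_k\ne1$. So $\mathcal N$ cannot contain all large integers. ∎

## 6. Proof of Theorem B

**Reduction.** We may assume $u=\operatorname{Im}\xi$, where $\xi$ is a polynomial in case 1, and $\xi\in H^2$ has continuous real part in case 2.

In case 1, approximate $u$ uniformly by a trigonometric polynomial and absorb the difference into $v$. In case 2, Sarason's theorem [G, Ch. VI] gives $u=u_1+\tilde u_2$ with $u_1,u_2$ real and continuous, where the tilde now denotes the conjugate function. Treat $u_1$ as in case 1. In both cases $e^{\pm\xi}\in H^\infty$.

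Let $\|\cdot\|$ be the norm of $L^2(\sigma)$. Let $\mathcal P_N$ be the space of polynomials of degree less than $N$, and $\mathcal H$ the closure of all polynomials. Let $\mathcal D$ be the outer function with $|\mathcal D|^2=w$. Since $\log w\in L^1$, classical Szegő theory [S, Ch. 2] gives
$$\mathcal H=\mathcal D^{-1}H^2\oplus L^2(\sigma_s).$$
So Taylor coefficients are continuous functionals on $\mathcal H$, and $e^{\pm\xi}\mathcal H\subset\mathcal H$.

Put $\langle p,q\rangle=\int p\bar q\,e^{i(u+v)}d\sigma$. Since $\sup|v|<\pi/2$, there is $\alpha>0$ such that for all $p\in L^2(\sigma)$,
$$\operatorname{Re}\langle p,e^{\xi}p\rangle\ge\alpha\|p\|^2,\qquad\operatorname{Re}\langle p,e^{-\bar\xi}p\rangle\ge\alpha\|p\|^2.\tag{16}$$

**Step 1: stability.** We claim that there is $C$ such that, for all large $N$,
$$\|p\|\le C\sup\{|\langle p,q\rangle|:q\in\mathcal P_N,\ \|q\|\le1\}\qquad(p\in\mathcal P_N).\tag{17}$$
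Suppose not. Then along a subsequence there are unit vectors $p_N\in\mathcal P_N$ for which the supremum tends to zero.

Any weak limit point $p$ of $p_N$ lies in $\mathcal H$ and satisfies $\langle p,q\rangle=0$ for all $q\in\mathcal H$. Taking $q=e^\xi p$ gives $p=0$.

Likewise, any weak limit point $p$ of $z^{1-N}p_N$ lies in the complex conjugate space $\overline{\mathcal H}$ and satisfies $\langle p,q\rangle=0$ for all $q\in\overline{\mathcal H}$. Taking $q=e^{-\bar\xi}p$ gives $p=0$. In particular,
$$[z^{N-1-j}]p_N\to0\quad\text{for each fixed }j\ge0.\tag{18}$$

Let $\Pi_N$ be the Fourier projection onto frequencies $\ge N$. Let $t$ be a bounded function whose Fourier spectrum is bounded above. Then $\Pi_N(tp_N)$ has a bounded number of terms, and by (18) their coefficients tend to zero. So $\|\Pi_N(tp_N)\|\to0$. We deduce that $\operatorname{dist}(e^\xi p_N,\mathcal P_N)\to0$, as follows.

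- In case 1, $e^\xi$ is a uniform limit of polynomials $t$, and $tp_N-\Pi_N(tp_N)\in\mathcal P_N$.
- In case 2, $e^\xi=e^{2\operatorname{Re}\xi}e^{-\bar\xi}$ is a uniform limit of functions $t=t_0e^{-\bar\xi}$, with $t_0$ a trigonometric polynomial. The $\Pi_N$ are uniformly bounded on $L^2(w)$ by the Hunt–Muckenhoupt–Wheeden theorem [G, Ch. VI]. So $\|\Pi_N(e^\xi p_N)\|\to0$, while $e^\xi p_N-\Pi_N(e^\xi p_N)\in\mathcal P_N$.

It follows that $\langle p_N,e^\xi p_N\rangle\to0$, contradicting (16). This proves (17). Since $\langle z^k,z^j\rangle=\hat f(j-k)$, the matrix $T_N(f)$ is invertible for large $N$.

**Step 2: the limit of the inverse.** Fix $r\ge0$. Column $r$ of $T_N(f)^{-1}$ is the coefficient vector of the polynomial $p_N\in\mathcal P_N$ with $\langle p_N,q\rangle=\overline{[z^r]q}$ for all $q\in\mathcal P_N$. By (17) the $p_N$ are bounded. Each weak limit point $p\in\mathcal H$ solves
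$$\langle p,z^j\rangle=\mathbf 1_{j=r}\qquad(j\ge0).\tag{19}$$
By (16), this system has at most one solution in $\mathcal H$. We now exhibit it.

Put $E=\exp\frac12(\xi+i(v+i\tilde v))$. The analytic functions $e^{\pm i(v+i\tilde v)}$ take values in a sector of half-angle less than $\pi/2$ about the positive axis. Their moduli are thus bounded by a multiple of their real parts, so they lie in $H^1$. Hence $E^{\pm1}\in H^2$.

Comparing logarithms shows that $F_+$ is a constant multiple of $\mathcal DE$, that $F_-$ is a constant multiple of $\overline{\mathcal D/E}\in\overline{H^1}$, and that $we^{i(u+v)}=e^{c_0}F_+F_-$ almost everywhere.

Write $1/F_\pm=\sum_n(-1)^ne_n^\pm z^{\pm n}$, so that $e_n^\pm$ are the specialized elementary symmetric functions. Define $p$ to be zero in $L^2(\sigma_s)$, and on the absolutely continuous part put
$$p=e^{-c_0}F_+^{-1}\sum_{i=0}^r(-1)^{r-i}e^-_{r-i}z^i.$$
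Then $p\in\mathcal H$, because $1/E\in H^2$. Moreover,
$$p\,we^{i(u+v)}=F_-\sum_{i=0}^r(-1)^{r-i}e^-_{r-i}z^i,$$
which equals $z^r$ plus negative frequencies. So $p$ solves (19), and $p_N\to p$ weakly. Taking Taylor coefficients gives
$$\big(T_N(f)^{-1}\big)_{jr}\to e^{-c_0}(-1)^{j+r}\sum_{i\ge0}e^+_{j-i}e^-_{r-i}.\tag{20}$$

**Step 3: minors.** Take $d\ge\max(\lambda_1,\mu_1,1)$. Then $D_N^{\lambda,\mu}(f)$ is the minor of $T_{N+d}(f)$ with rows $d-1+j-\lambda_j$ and columns $d-1+k-\mu_k$. By [M, I.(1.7)], the omitted rows are $\lambda'_a+d-a$ and the omitted columns are $\mu'_a+d-a$, for $1\le a\le d$. Jacobi's complementary minor identity and (20) give
$$\frac{D_N^{\lambda,\mu}(f)}{D_{N+d}(f)}\to e^{-dc_0}\det\Big(\sum_{i\ge0}e^+_{\mu'_a+d-a-i}\;e^-_{\lambda'_b+d-b-i}\Big)_{a,b=1}^d.$$
The sign $(-1)^{|\lambda|+|\mu|}$ in Jacobi's identity has cancelled the signs in (20).

Expand by Cauchy–Binet, writing the chosen values of $i$ as $\nu'_a+d-a$. By the dual Jacobi–Trudi identity, the determinant equals $\sum_\nu s_{\mu/\nu}[F_+]s_{\lambda/\nu}[F_-]=B_{\lambda\mu}(F)$.

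The case $\lambda=\mu=\varnothing$ gives $D_N(f)/D_{N+d}(f)\to e^{-dc_0}$. Dividing the two limits proves (1). ∎
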